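\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\roman*)$}

\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theoApr}{Theorem A$'$}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Cp}{\C_p}
\newcommand{\Fpalg}{\overline{\mathbb{F}}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pd}{\mathfrak{D}}
\newcommand{\coset}{\mathfrak{N}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\odelta}{\overline{\delta}}
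\newcommand{\NE}{\mathbf{Nr}_E}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[CM points on the supersingular locus]{A short proof of the $p$-adic equidistribution of CM points on the supersingular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herrero, Menares, and Rivera-Letelier found the limit distributions over~$\Cp$ of CM points along a $p$-adic discriminant, and of Hecke orbits with supersingular reduction.
This paper gives a short proof of their theorems, for all primes and all conductors.
The formal CM points of a given $p$-adic discriminant share a single formal group, so Serre--Tate theory presents them as a quotient of one explicit compact space.
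On this space, a Riemann sum shows that the relevant theta series are cuspidal, and the bounds of Deligne and Duke apply directly.
The resulting estimate saves a power of the fundamental discriminant and of the conductor at once.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{HMR21}, Herrero, Menares, and Rivera-Letelier describe how CM points with supersingular reduction are distributed $p$-adically when the power of~$p$ in their discriminants stays bounded.
This paper reproves their Theorems~A and~B on CM points, and their Theorem~C on Hecke orbits, at full strength and without using any of their results.

The statements require some notation.
Fix a prime number~$p$, and let~$Y(\Cp)$ be the set of isomorphism classes of elliptic curves over~$\Cp$, with the topology given by the $j$-invariant.
By a \emph{discriminant}~$D$ is meant that of an imaginary quadratic order~$\cO_D$.
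Its \emph{fundamental discriminant}~$d$ is that of the maximal order, and ${\chi_d = \left(\frac{d}{\cdot}\right)}$ is the Kronecker symbol.
Call~$d$ \emph{exceptional} if~$|d|$ is a power of~$p$; in the language of~\cite{HMR21}, $d$ is then a prime discriminant divisible by~$p$.
Let~$\Lambda_D$ be the finite set of~$E$ in~$Y(\Cp)$ with ${\End(E) \simeq \cO_D}$, and~$\odelta_D$ the uniform probability measure on it.

\subsection{CM points along a $p$-adic discriminant}
The discriminants of the $\Zp$-bases of an order in a quadratic field extension of~$\Qp$ form a coset of~$(\Zp^\times)^2$, called the \emph{$p$-adic discriminant} of the order.
Suppose that~$E$ in~$Y(\Cp)$ has a model with good reduction over the integers of a finite extension of~$\Qp$.
Write~$\cF_E$ for its formal group, and~$\End(\cF_E)$ for the ring of those endomorphisms that are defined over the integers of some finite extension.
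If this ring is an order of $p$-adic discriminant~$\pd$, then~$E$ is a \emph{formal CM point} of $p$-adic discriminant~$\pd$.
Let~$\Lambda_\pd$ be the set of these points.

\begin{theoalph}[\cite{HMR21}]
\label{t:A}
Let~$\pd$ be a $p$-adic discriminant.
Then~$\Lambda_\pd$ is compact, and it is the support of a Borel probability measure~$\nu_\pd$ such that ${\odelta_D \to \nu_\pd}$ weakly as ${D \to -\infty}$ through the discriminants in~$\pd$ whose fundamental discriminant is not exceptional.
\end{theoalph}

For an exceptional fundamental discriminant there are two limits.

\begin{theoalph}[\cite{HMR21}]
\label{t:B}
Let~$d$ be exceptional, let ${m \ge 0}$ be an integer, and let~$\pd$ be the $p$-adic discriminant that contains~$dp^{2m}$.
Then~$\Lambda_\pd$ is the disjoint union of compact sets~$\Lambda_\pd^+$ and~$\Lambda_\pd^-$, each of $\nu_\pd$-measure~$\frac12$, such that
\[
\odelta_{dp^{2m}f^2} \to 2\nu_\pd|_{\Lambda_\pd^\pm}
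\]
weakly as ${f \to \infty}$ through the positive integers with ${\chi_d(f) = \pm 1}$.
\end{theoalph}

Both theorems follow from one estimate, Theorem~A$'$ in Section~\ref{s:CM}.

\subsection{Partial Hecke orbits}
For ${n \ge 1}$, let~$T_n(E)$ be the formal sum of the quotients of~$E$ by its subgroups of order~$n$.
It has ${\sigma(n) = \sum_{a \mid n} a}$ terms, and~$\odelta_{T_n(E)}$ denotes the average of the corresponding Dirac measures.
If~$E$ is a formal CM point, let~$\NE$ be the group of norms of the units of~$\End(\cF_E)$.
Otherwise, put ${\NE = (\Zp^\times)^2}$.

\begin{theoalph}[\cite{HMR21}]
\label{t:C}
Suppose that~$E$ in~$Y(\Cp)$ has supersingular reduction, and let ${\coset \subset \Zp}$ be a coset of~$\NE$ in~$\Qp^\times$.
Then the closure of $\bigcup_{n \in \coset \cap \Z_{>0}} \supp T_n(E)$ is compact, and it is the support of a Borel probability measure~$\mu_\coset^E$ such that ${\odelta_{T_n(E)} \to \mu_\coset^E}$ weakly as ${n \to \infty}$ in ${\coset \cap \Z_{>0}}$.
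\end{theoalph}

\subsection{Notes and references}
The closest earlier work is~\cite{HMR21}.
From it come the statements, the idea of weighting ternary and quaternary theta series by $p$-adic test functions, and the explanation of Theorem~\ref{t:B} by genus theory.
The analytic inputs are also the same: the bounds of Deligne, of Duke (after Iwaniec), and of Siegel.
The sequel~\cite{HMR26} builds on~\cite{HMR21}, and Saettone~\cite{Sae26} treats a function field analog through Waldspurger's formula.

Several other ingredients are borrowed.
The space~$X$ of Section~\ref{s:X} is a quaternionic double coset space in the spirit of Serre~\cite{Ser96}.
Howe~\cite{How22} maps it to the modular curve by lifting a fixed formal group, as is done here, in order to study Hecke eigensystems.
The formal groups in question go back to Lubin~\cite{Lub64,Lub67} and Gross~\cite{Gro86}.
That the degree is the only obstruction to Hecke equidistribution of supersingular curves with extra structure appears in the work of Page and Wesolowski~\cite[Section~3]{PW24}; see also~\cite{GK21}.
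Counting reductions of CM points by ternary theta series is due to Gross~\cite{Gro87}, and was applied to equidistribution in~\cite{EOY05,JK11}.
Lemma~\ref{l:theta} is a weighted form of Siegel's observation that the theta series of a genus agree at the cusps.
The treatment of conductors by Zhang's formula follows Clozel and Ullmo~\cite{CU04}.

\subsection{Strategy and organization}
The proof in~\cite{HMR21} works in one residue disc at a time, and reaches a general discriminant in several stages.
The proof here treats the whole of~$\Lambda_\pd$ at once.

Section~\ref{s:prelim} collects the classical results that are used.
Section~\ref{s:X} introduces the compact space~$X$ of supersingular curves with a trivialized formal group, and identifies~$\Lambda_\pd$ with~$X/\cO^\times$, where~$\cO$ is the order of $p$-adic discriminant~$\pd$.
This gives the compactness of~$\Lambda_\pd$, the measure~$\nu_\pd$, and its support.
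Section~\ref{s:theta} shows that CM sums and Hecke sums of suitable test functions on~$X$ are coefficients of cusp forms.
The only test functions left over are finitely many quadratic characters of the degree.
Section~\ref{s:CM} averages these exactly and proves Theorems~\ref{t:A} and~\ref{t:B}.
Section~\ref{s:Hecke} proves Theorem~\ref{t:C}.

In this way several parts of~\cite{HMR21} become unnecessary: the Gross--Hopkins action with its fixed point formula and the parametrization of its fixed points; canonical subgroups and Katz' valuation; the separate equidistribution theorem among residue discs; the Gauss sum computations at the cusps; and the comparison of~$\nu_\pd$ with the limits of Hecke orbits.
The argument does not distinguish whether~$p$ is ramified or inert, whether it divides the conductor, or whether it equals~$2$.

\section{Preliminaries}
\label{s:prelim}

Throughout, $\varepsilon$ is an arbitrary positive number.
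Implied constants may depend on~$\varepsilon$, on~$\pd$, and on the test function or modular form at hand, but not on~$d$, $f$, or~$n$.
Haar measures on compact groups have mass one, and~$\Hom_n$ denotes the set of isogenies of degree~$n$.

\subsection{Supersingular elliptic curves}
\label{ss:ss}
Let~$S$ be a set of representatives of the finitely many supersingular elliptic curves over~$\Fpalg$.
The following facts are standard, see, \emph{e.g.}, \cite[Chapters~13 and~42]{Voi21} and~\cite[Chapter~III]{Fro68}.
For~$e$ and~$e'$ in~$S$, the degree is a positive definite quadratic form on the rank four lattice~$\Hom(e,e')$, and
\begin{equation}
\label{eq:tate}
\Hom(e,e') \otimes \Zp = \Hom(\cF_e,\cF_{e'}).
\end{equation}
The set~$\Iso(\cF_e,\cF_{e'})$ of isomorphisms is nonempty, and consists of the elements with degree in~$\Zp^\times$.
The ring~$\End(\cF_e)$ is the maximal order of the quaternion division algebra over~$\Qp$.
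On it the degree is the reduced norm, which maps the units onto~$\Zp^\times$.

For every prime~$\ell$, the module ${\Hom(e,e') \otimes \Z_\ell}$ has an element of degree one.
For ${\ell = p}$ this follows from the above, and for ${\ell \neq p}$ take an isomorphism of Tate modules that respects the Weil pairings.
Composing or conjugating with these elements shows that, for fixed~$e_1$, each of the two families of quadratic lattices
\begin{equation}
\label{eq:genus}
\bigl(\Hom(e_1,e), \deg\bigr)_{e \in S}
\quad\text{and}\quad
\bigl(\End(e)/\Z, \ 4\deg - \tr^2\bigr)_{e \in S}
\end{equation}
lies in a single genus.

\subsection{Formal groups}
\label{ss:formal}
Let~$A$ be a complete Noetherian local ring with maximal ideal~$\frm$ and residue field ${k \subseteq \Fpalg}$.
The \emph{Serre--Tate theorem} \cite[Theorem~1.2.1]{Kat81} says that elliptic curves over~$A$ with supersingular reduction form a category equivalent to that of triples~$(e,\cF,\alpha)$.
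Here~$e$ is a supersingular curve over~$k$, $\cF$ is a formal group over~$A$, and ${\alpha \colon \cF_k \to \cF_e}$ is an isomorphism.
\emph{Drinfeld's lemma} \cite[Lemma~1.1.3]{Kat81} says that, for such~$\cF$, the reduction map ${\End_A(\cF) \to \End(\cF_k)}$ is injective, and that for every~$N$ there is~$a$ such that all elements of~$p^a\End(\cF_k)$ lift to~$A/\frm^N$.

Now consider one-dimensional formal groups of finite height over the integers of complete discretely valued subfields of~$\Cp$, allowing finite extensions of the base.
Write~$\Ta(\cF)$ for the Tate module, whose rank is the height.
The following results are due to Lubin \cite{Lub64,Lub67}, see also \cite[Chapter~IV]{Fro68}.
\begin{enumerate}[label=(L\arabic*)]
\item The derivative at the origin embeds~$\End(\cF)$ in~$\Cp$, and the $\Zp$-rank of~$\End(\cF)$ divides the height.
\item Every lattice in ${\Ta(\cF) \otimes \Qp}$ containing~$\Ta(\cF)$ is the Tate module of a quotient of~$\cF$ by a finite subgroup.
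A quasi-isogeny ${\cF \to \cF'}$ that maps~$\Ta(\cF)$ into~$\Ta(\cF')$ is a homomorphism.
\item If the residue field is~$\Fpalg$, two formal groups of height two whose endomorphism rings are the maximal order of the same quadratic extension of~$\Qp$ are isomorphic.
\end{enumerate}
Property~(L3) is the uniqueness of Lubin--Tate groups, see also \cite[Propositions~1.7 and~4.2]{Dri74}.

Let~$\pd$ be a $p$-adic discriminant.
It is open and closed in~$\Zp$, contains no square, and contains discriminants, by the density of the negative integers.
The unique order in~$\Cp$ of $p$-adic discriminant~$\pd$ is ${\cO = \Zp\bigl[\frac{\Delta+\sqrt{\Delta}}{2}\bigr]}$, for any~$\Delta$ in~$\pd$.
Let~$K$ be its field of fractions and~$p^m$ its index in the maximal order~$\cO_K$.
Every discriminant in~$\pd$ has the form
\begin{equation}
\label{eq:D}
D = D_0f^2, \quad \text{where } D_0 = dp^{2m} \in \pd, \ d \text{ is fundamental, and } p \nmid f.
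\end{equation}

\begin{lemma}
\label{l:formal}
Every point of~$\Lambda_\pd$ has supersingular reduction, and the following hold.
\begin{enumerate}
\item A point of~$\Lambda_D$ lies in~$\Lambda_\pd$ if and only if ${D \in \pd}$.
In particular, ${\Lambda_\pd \neq \emptyset}$.
\item The formal groups of any two points of~$\Lambda_\pd$ are isomorphic over the integers of a complete discretely valued subfield of~$\Cp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from~(L1).
If ${D \in \pd}$, then~$p$ does not split in~$\Q(\sqrt D)$, so the points of~$\Lambda_D$ have supersingular reduction by Deuring's criterion.
Thus, in~$(i)$ it suffices to consider~$E$ in~$\Lambda_D$ with supersingular reduction.
Then ${E[p] = \cF_E[p]}$, so ${\End(E) \otimes \Zp \to \End(\cF_E)}$ is injective modulo~$p$.
The source has rank two and the target has rank at most two, so this map is an isomorphism.
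This proves~$(i)$.

For~$(ii)$, let~$\cF$ and~$\cF'$ be the two formal groups, and extend the base so that the residue field is~$\Fpalg$.
By~(L1), both endomorphism rings are identified with~$\cO$.
By~(L2), $\Ta(\cF)$ is a lattice in a one-dimensional $K$-vector space whose ring of multipliers is exactly~$\cO$.
Since~$\cO$ is a local quadratic order, ${\Ta(\cF) = \cO t}$ for some~$t$.
Similarly, ${\Ta(\cF') = \cO t'}$.
The quotients of~$\cF$ and~$\cF'$ with Tate modules~$\cO_Kt$ and~$\cO_Kt'$ have endomorphism ring~$\cO_K$, so they are isomorphic by~(L3).
An isomorphism is $\cO_K$-linear, as one sees on derivatives.
After multiplication by a unit of~$\cO_K$, it thus sends~$t$ to~$t'$.
The induced quasi-isogeny ${\cF \to \cF'}$ maps~$\cO t$ onto~$\cO t'$, so it is an isomorphism by~(L2).
\end{proof}

\subsection{Sums over CM points}
Hecke correspondences act on functions by ${T_n\Phi(E) = \sum_C \Phi(E/C)}$, where~$C$ runs over the subgroups of order~$n$.
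Put
\[
Z_D(\Phi) = \sum_{E \in \Lambda_D} \frac{\Phi(E)}{\#\Aut(E)},
\quad\text{so that}\quad
\int \Phi \dd\odelta_D = \frac{Z_D(\Phi)}{Z_D(1)}.
\]
Siegel's theorem~\cite{Sie35} and the class number formula for orders give
\begin{equation}
\label{eq:siegel}
Z_D(1) \gg |D|^{\frac12-\varepsilon}.
\end{equation}
Define~$\rho_d$ by ${\sum_n \rho_d(n)n^{-s} = (\zeta(s)L(s,\chi_d))^{-1}}$.
Then~$|\rho_d(n)|$ is at most the number of divisors of~$n$, so ${\rho_d(n) \ll n^\varepsilon}$.
The next lemma is a form of Zhang's formula \cite[Proposition~4.2.1]{Zha01}.

\begin{lemma}
\label{l:zhang}
For ${D = D_0f^2}$ as in~\eqref{eq:D} and every function~$\Phi$,
\[
Z_D(\Phi) = \sum_{n \mid f} \rho_d(f/n) Z_{D_0}(T_n\Phi).
\]
\end{lemma}

\begin{proof}
Let~$n$ be prime to~$p$.
By duality of isogenies, the coefficient of ${\Phi(E')/\#\Aut(E')}$ in~$Z_{D_0}(T_n\Phi)$ is the number of subgroups of order~$n$ of~$E'$ with quotient in~$\Lambda_{D_0}$.
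It vanishes unless ${E' \in \Lambda_{D_0c^2}}$ for some~$c$ prime to~$p$.
In that case, identify~$\Cp$ with~$\C$ and write ${E' = \C/I}$.
Since~$\cO_{D_0}$ is maximal away from~$p$, these subgroups correspond to the $\cO_{D_0}$-stable lattices containing~$I$ with index~$n$.
Such a lattice contains~$\cO_{D_0}I$, in which~$I$ has index~$c$, so it equals~$\fra^{-1}\cO_{D_0}I$ for a unique ideal~$\fra$ of~$\cO_{D_0}$ of norm~$n/c$.
Hence
\[
Z_{D_0}(T_n\Phi) = \sum_{c \mid n} (1 * \chi_d)(n/c) Z_{D_0c^2}(\Phi),
\]
and the lemma follows by Dirichlet inversion.
\end{proof}

\subsection{Coefficients of cusp forms}
\label{ss:bounds}
Let~$\sum_n a(n)\exp(2\pi i n\tau)$ be a cusp form.
If it has weight two for~$\Gamma_1(N)$, then \emph{Deligne's bound} \cite[Th\'eor\`eme~8.2]{Del74} gives ${a(n) \ll n^{\frac12+\varepsilon}}$.
If it has weight~$\frac32$ for~$\Gamma_0(N)$ with a real character, then, for each fixed~$s$, \emph{Duke's bound} gives ${a(sn) \ll n^{\frac{13}{28}+\varepsilon}}$ for squarefree~$n$.
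For ${s = 1}$ this is \cite[Theorem~5]{Duk88}.
The general case follows because~$\sum_n a(sn)\exp(2\pi i n\tau)$ is a cusp form of the same kind \cite[Proposition~1.5]{Shi73}.

\section{Uniformization of formal CM points}
\label{s:X}

The goal of this section is Proposition~\ref{p:lift}, which transfers the problem to the following space.

Fix~$e_0$ in~$S$, and put ${R = \End(\cF_{e_0})}$, ${G = R^\times}$, and ${G^1 = \{g \in G : \deg g = 1\}}$.
Define
\[
X = \bigsqcup_{e \in S} \Aut(e) \backslash \Iso(\cF_{e_0},\cF_e),
\]
and write its points as pairs~$(e,\alpha)$.
The group~$G$ acts on the right with finitely many orbits, and~$X$ is compact.
Thus every locally constant function on~$X$ is invariant under an open normal subgroup~$U$ of~$G$, and~$X/U$ is finite.
Define ${\deg \colon X \to \Zp^\times}$ by ${\deg(e,\alpha) = \deg\alpha}$, and let~$X_u$ be its fiber over~$u$.

For each~$e$, choose~$\beta_e$ in~$\Iso(\cF_{e_0},\cF_e)$ of degree one.
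Put ${M = \sum_{e} 1/\#\Aut(e)}$, and define probability measures~$\mu$ and~$\mu_u$ on~$X$ by
\begin{align*}
\int F \dd\mu &= \frac1M \sum_{e \in S} \frac{1}{\#\Aut(e)} \int_G F(e,\beta_eg) \dd g,
\\
\int F \dd\mu_u &= \frac1M \sum_{e \in S} \frac{1}{\#\Aut(e)} \int_{G^1} F(e,\beta_egg_u) \dd g,
\end{align*}
where~$g_u$ is any element of~$G$ of degree~$u$.
Their supports are~$X$ and~$X_u$, respectively.
Moreover, ${\mu = \int \mu_u \dd u}$, and an element~$g$ of~$G$ carries~$\mu_u$ to~$\mu_{u\deg g}$.
Call~$F$ \emph{balanced} if ${\int F \dd\mu_u = 0}$ for every~$u$ in~$\Zp^\times$.

For~$n$ prime to~$p$, let~$T_n(e,\alpha)$ be the formal sum of the points~$(e/C,\phi_C\alpha)$, where~$C$ runs over the subgroups of order~$n$ and ${\phi_C \colon e \to e/C}$ is the quotient map.
On functions,
\begin{equation}
\label{eq:hecke}
T_nF(e_1,\alpha) = \sum_{e \in S} \frac{1}{\#\Aut(e)} \sum_{\phi \in \Hom_n(e_1,e)} F(e,\phi\alpha).
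\end{equation}
The correspondence~$T_n$ commutes with~$G$ and multiplies the degree of a point by~$n$.
Since ${\#\Hom_n(e_1,e) = \#\Hom_n(e,e_1)}$, integrating~\eqref{eq:hecke} gives
\begin{equation}
\label{eq:mean}
\int T_nF \dd\mu = \sigma(n)\int F \dd\mu.
\end{equation}

\begin{proposition}
\label{p:lift}
Let~$E_0$ in~$Y(\Cp)$ have reduction~$e_0$.
Then there is a continuous $\Zp^\times$-invariant map ${\pi \colon X \to Y(\Cp)}$ such that ${\pi(e_0,1) = E_0}$ and ${\pi(T_nx) = T_n(\pi(x))}$ for all~$x$ in~$X$ and~$n$ prime to~$p$.
If~$E_0$ lies in~$\Lambda_\pd$, then, viewing ${\cO = \End(\cF_{E_0})}$ as a subring of~$R$, the following hold in addition.
\begin{enumerate}
\item The map~$\pi$ induces a homeomorphism ${X/\cO^\times \to \Lambda_\pd}$.
\item For every~$(e,\alpha)$ in~$X$, one has ${\End(\pi(e,\alpha)) = \End(e) \cap \alpha\cO\alpha^{-1}}$.
\end{enumerate}
\end{proposition}

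\begin{proof}
Let~$k$ be a finite field over which the curves in~$S$ and all their isogenies are defined.
By~\eqref{eq:tate}, the isomorphisms between their formal groups are defined over~$k$ too.
Enlarging~$k$ as needed, choose a complete Noetherian local ring~$A$ with residue field~$k$, an elliptic curve~$\cE$ over~$A$ with reduction~$e_0$, and a continuous map from~$A$ to the integers of~$\Cp$ carrying~$\cE$ to~$E_0$.
If ${E_0 \in \Lambda_\pd}$, take for~$A$ the integers of a finite extension of~$\Qp$ over which~$E_0$ has good reduction and all of~$\cO$ is defined.
Otherwise, let~$a_i$ be the five coefficients of a Weierstrass equation of~$E_0$ with smooth reduction, and~$b_i$ the Teichm\"uller lifts of their residues.
Take the power series ring over the Witt ring~$W(k)$ in five variables~$t_i$, the curve with coefficients~$b_i+t_i$, and the map ${t_i \mapsto a_i-b_i}$.

For ${x = (e,\alpha)}$, let~$\cE_x$ be the curve over~$A$ that the Serre--Tate theorem attaches to~$(e,\cF_\cE,\alpha)$, and let~$\pi(x)$ be its image in~$Y(\Cp)$.
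If~$g$ in~$G$ lifts to an automorphism of~$\cF_\cE$, for instance if ${g \in \Zp^\times}$, then ${\cE_{xg} \simeq \cE_x}$.
By Drinfeld's lemma, every~$g$ close enough to~$1$ lifts to an automorphism over~$A/\frm^N$, and then ${j(\cE_{xg}) \equiv j(\cE_x) \bmod \frm^N}$.
So~$\pi$ is continuous.
A subgroup~$C$ of~$e$ of order~$n$ prime to~$p$ is \'etale, so it lifts uniquely to~$\cE_x$, and these lifts give all the subgroups of order~$n$ of~$\pi(x)$.
The quotient map is an isomorphism on formal groups, so ${\cE_x/C \simeq \cE_{(e/C,\phi_C\alpha)}}$.
This proves the compatibility with~$T_n$.

Suppose ${E_0 \in \Lambda_\pd}$.
Every~$\pi(x)$ has formal group~$\cF_{E_0}$, so ${\pi(X) \subseteq \Lambda_\pd}$.
Conversely, let~$E$ in~$\Lambda_\pd$ have reduction~$e$.
Lemma~\ref{l:formal}$(ii)$ provides an isomorphism ${\cF_{E_0} \to \cF_E}$.
If~$\alpha$ is its reduction, then ${E = \pi(e,\alpha)}$ by the Serre--Tate theorem.
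Finally, every homomorphism ${\pi(x) \to \pi(x')}$ is defined over a finite extension of~$\Qp$, and extends to its ring of integers by good reduction.
The endomorphism ring of~$\cF_\cE$ over this ring is still~$\cO$.
So the Serre--Tate theorem gives~$(ii)$, and shows that ${\pi(x) = \pi(x')}$ exactly when ${x' \in x\cO^\times}$.
Since~$X$ is compact, $(i)$ follows.
\end{proof}

In Sections~\ref{s:theta} and~\ref{s:CM}, fix~$\pd$ and a point~$E_0$ of~$\Lambda_\pd$, take for~$e_0$ its reduction, and put
\[
\nu_\pd = \pi_*\mu.
\]
By Proposition~\ref{p:lift}, the set~$\Lambda_\pd$ is compact and ${\supp(\nu_\pd) = \Lambda_\pd}$.

\section{Cancellation in Hecke sums and CM sums}
\label{s:theta}

This section establishes two estimates.

\begin{proposition}
\label{p:hecke}
If ${F \colon X \to \R}$ is locally constant and balanced, then, for~$n$ prime to~$p$,
\[
\sup_X |T_nF| \ll n^{\frac12+\varepsilon}.
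\]
\end{proposition}

\begin{proposition}
\label{p:cm}
If ${\Phi \colon \Lambda_\pd \to \R}$ is locally constant and ${\int \Phi \dd\nu_\pd = 0}$, then, for ${D_0 = dp^{2m}}$ as in~\eqref{eq:D},
\[
Z_{D_0}(\Phi) \ll |d|^{\frac{13}{28}+\varepsilon}.
\]
\end{proposition}

Both come from the next lemma, applied to the two families in~\eqref{eq:genus}.

\begin{lemma}
\label{l:theta}
Let~$(L_e,Q_e)_{e \in S}$ be positive definite integral quadratic lattices of rank~$r$ in a single genus, and identify each ${L_e \otimes \Zp}$ isometrically with one lattice~$L_p$.
Let ${w_e \colon L_p \to \R}$ be locally constant functions, and~$H$ a compact group acting continuously on~$L_p$ by linear isometries, such that
\begin{equation}
\label{eq:zero}
\sum_{e \in S} \int_H w_e(hv) \dd h = 0 \quad \text{for every } v \text{ in } L_p.
\end{equation}
Then
\[
\theta(\tau) = \sum_{e \in S}\sum_{v \in L_e} w_e(v)\exp(2\pi i Q_e(v)\tau)
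\]
is a cusp form of weight~$\frac r2$ for some~$\Gamma_1(N)$.
If the~$w_e$ are invariant under multiplication by~$\Zp^\times$, then it is a form for~$\Gamma_0(N)$ with a real character.
\end{lemma}

\begin{proof}
The function~$\theta$ is a finite linear combination of theta series of cosets ${v + p^aL_e}$.
By \cite[Proposition~2.1]{Shi73}, these are modular forms of weight~$\frac r2$ for some~$\Gamma_1(N)$ with ${p \mid N}$.
Moreover, up to a real character that depends only on the genus, an element of~$\Gamma_0(N)$ permutes them by multiplying~$v$ by its upper left entry.
So only cuspidality needs proof, and it amounts to ${y^{r/2}\theta(t+iy) \to 0}$ as ${y \to 0^+}$, for each rational number~$t$.

The function ${v \mapsto w_e(v)\exp(2\pi i tQ_e(v))}$ is periodic on~$L_e$.
Splitting~$L_e$ into residue classes makes
\[
y^{r/2}\sum_{v \in L_e} w_e(v)\exp(2\pi i tQ_e(v))\exp\bigl(-2\pi Q_e(\sqrt y\,v)\bigr)
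\]
a finite combination of Riemann sums.
Its limit is the mean value of the periodic function, times ${c = \int_{L_e \otimes \R}\exp(-2\pi Q_e)}$, where~$L_e$ has covolume one.
As the lattices lie in one genus, $c$ is independent of~$e$, and the identifications at~$p$ extend to isometries of all the ${L_e \otimes \widehat\Z}$ with one quadratic module~$(\widehat L,Q)$.
Therefore
\[
\lim_{y \to 0^+} y^{r/2}\theta(t+iy) = c\int_{\widehat L} \sum_{e \in S} w_e(v_p)\exp(2\pi i tQ(v)) \dd v.
\]
The group~$H$ acts on the $p$-component~$v_p$ of~$v$, and preserves~$Q$ and~$\mathrm{d}v$.
Averaging over~$H$ and using~\eqref{eq:zero} shows that the integral vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:hecke}]
If~$F$ is invariant under an open subgroup~$U$ of~$G$, then so is every~$T_nF$.
Since~$X/U$ is finite, it suffices to bound~$T_nF$ at one point~$(e_1,\alpha)$.
Take ${L_e = \Hom(e_1,e)}$, and identify ${L_e \otimes \Zp}$ with ${L_p = \Hom(\cF_{e_1},\cF_{e_0})}$ by ${\phi \mapsto \beta_e^{-1}\phi}$.
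Put ${w_e(v) = F(e,\beta_ev\alpha)/\#\Aut(e)}$ if~$v$ is an isomorphism, and ${w_e(v) = 0}$ otherwise.
Let ${H = G^1}$ act by composition.
For an isomorphism~$v$, the left side of~\eqref{eq:zero} is ${M\int F \dd\mu_{\deg(v\alpha)} = 0}$.
So~$\theta$ is a cusp form of weight two.
By~\eqref{eq:hecke}, its $n$-th coefficient is~$T_nF(e_1,\alpha)$, and Deligne's bound applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cm}]
Put ${F = \Phi \circ \pi}$.
Take ${L_e = \End(e)/\Z}$ with the form ${Q = 4\deg - \tr^2}$, so that~$-Q(v)$ is the discriminant of~$\Z[v]$ for ${v \neq 0}$.
Identify ${L_e \otimes \Zp}$ with ${L_p = R/\Zp}$ by ${v \mapsto \beta_e^{-1}v\beta_e}$, and let ${H = G}$ act by conjugation.
The set ${V = \{v \in L_p : -Q(v) \in \pd\}}$ is open and compact.
Put ${w_e = 0}$ outside~$V$ and, for~$v$ in~$V$,
\[
w_e(v) = \frac{1}{\#\Aut(e)} \sum_{\substack{g \in G/\cO^\times \\ g^{-1}vg \,\in\, \cO/\Zp}} F(e,\beta_eg).
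\]
The sum is finite.
Indeed, an element of~$\cO/\Zp$ is determined up to sign by its value under~$Q$, and the stabilizer in~$G$ of a nonzero element is~$\cO_K^\times$, in which~$\cO^\times$ has finite index.

\emph{The weights are locally constant.}
Let~$U$ be an open normal subgroup of~$G$ that fixes~$F$.
Then~$w_e$ is invariant under ${\Zp^\times \times U}$, where~$\Zp^\times$ acts by multiplication.
The map ${v \mapsto 2v - \tr v}$ embeds~$V$ in the set of quaternions whose square lies in~$\pd$.
So, by the Skolem--Noether theorem, ${\Zp^\times \times (R \otimes \Qp)^\times}$ acts transitively on~$V$.
Since~$\Qp^\times U$ has finite index in~$(R \otimes \Qp)^\times$, the group ${\Zp^\times \times U}$ has finitely many orbits in~$V$.
These are compact, and hence open.

\emph{The weights satisfy~\eqref{eq:zero}.}
Replacing~$v$ by~$hvh^{-1}$ replaces the term~$F(e,\beta_eg)$ by~$F(e,\beta_ehg)$.
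After summing over~$e$ and integrating over~$h$, each~$g$ contributes ${M\int F \dd\mu = 0}$.

So~$\theta$ is a cusp form of weight~$\frac32$ with a real character.
By Proposition~\ref{p:lift}$(ii)$, its coefficient of index~$|D_0|$ equals
\[
\sum_{e \in S}\frac{1}{\#\Aut(e)} \sum_{\alpha \in \Iso(\cF_{e_0},\cF_e)/\cO^\times} F(e,\alpha) \cdot \#\bigl\{v \in \End(\pi(e,\alpha))/\Z : Q(v) = |D_0|\bigr\}.
\]
If the last set is nonempty, then~$\End(\pi(e,\alpha))$ contains~$\cO_{D_0}$.
The two orders then agree at~$p$ by Lemma~\ref{l:formal}$(i)$, and away from~$p$ because~$\cO_{D_0}$ is maximal there.
So the set has two elements if ${\pi(e,\alpha) \in \Lambda_{D_0}}$, and none otherwise.
By Proposition~\ref{p:lift}, the cosets~$\alpha\cO^\times$ that give a point~$E$ form one orbit of~$\Aut(e)$, with stabilizer~$\Aut(E)$.
There are thus ${\#\Aut(e)/\#\Aut(E)}$ of them, and the coefficient is~$2Z_{D_0}(\Phi)$.
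Since~$|D_0|$ is~$p^{2m}$ or~$4p^{2m}$ times a squarefree integer, Duke's bound completes the proof.
\end{proof}

\section{Equidistribution of CM points}
\label{s:CM}

Theorems~\ref{t:A} and~\ref{t:B} are deduced in this section from the following statement.
For comparison, \cite[Section~7.3]{HMR21} obtains the savings in~$d$ and in~$f$ in two separate estimates.

\begin{theoApr}
For each exceptional~$d$ with ${dp^{2m} \in \pd}$, there is a continuous function ${\kappa_d \colon \Lambda_\pd \to \{1,-1\}}$ with ${\int \kappa_d \dd\nu_\pd = 0}$, such that the following holds.
For ${D = dp^{2m}f^2}$ as in~\eqref{eq:D}, put
\[
\nu_D =
\begin{cases}
(1+\chi_d(f)\kappa_d)\,\nu_\pd & \text{if~$d$ is exceptional};\\
\nu_\pd & \text{otherwise}.
\end{cases}
\]
Then, for every locally constant function ${\Phi \colon \Lambda_\pd \to \R}$,
\begin{equation}
\label{eq:main}
\int \Phi \dd\odelta_D - \int \Phi \dd\nu_D \ll |d|^{-\frac1{28}+\varepsilon}f^{-\frac12+\varepsilon}.
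\end{equation}
\end{theoApr}

The proof first disposes of the test functions that depend only on the degree.
Let~$\cX$ be the group of characters of~$\Zp^\times/\deg(\cO^\times)$.
Since~$\deg(\cO^\times)$ contains~$(\Zp^\times)^2$, this is a finite group of real characters.
View them as primitive Dirichlet characters whose conductor is a power of~$p$.
As~$\chi_d$ has conductor~$|d|$, it can belong to~$\cX$ only if~$d$ is exceptional.

For~$\chi$ in~$\cX$, Proposition~\ref{p:lift}$(i)$ gives a continuous function ${\kappa_\chi \colon \Lambda_\pd \to \{1,-1\}}$ with ${\kappa_\chi \circ \pi = \chi \circ \deg}$.
These functions are orthonormal with respect to~$\nu_\pd$, because~$\deg_*\mu$ is the Haar measure.
Since~$\pi$ commutes with~$T_n$, every isogeny ${E \to E'}$ of degree~$n$ prime to~$p$ between points of~$\Lambda_\pd$ satisfies
\begin{equation}
\label{eq:sign}
\kappa_\chi(E') = \chi(n)\kappa_\chi(E).
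\end{equation}

\begin{lemma}
\label{l:genus}
Let ${D = D_0f^2}$ be as in~\eqref{eq:D}.
\begin{enumerate}
\item If~$\chi$ in~$\cX$ is different from~$1$ and~$\chi_d$, then ${\int \kappa_\chi \dd\odelta_D = 0}$.
\item If~$d$ is exceptional, then ${\chi_d \in \cX}$, and there is a sign~$s_d$ independent of~$f$ such that~$\kappa_{\chi_d}$ equals~$s_d\chi_d(f)$ on~$\Lambda_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that the class group of~$\cO_D$ acts simply transitively on~$\Lambda_D$, that an invertible ideal acts through isogenies whose degree is its norm, and that every class contains an ideal of norm prime to~$p$.

In~$(i)$, the characters~$\chi$ and~$\chi_d$ are real, nontrivial, and distinct.
By Dirichlet's theorem there is a prime ${q \nmid pD}$ with ${\chi_d(q) = 1}$ and ${\chi(q) = -1}$.
An ideal of norm~$q$ permutes~$\Lambda_D$, and it changes the sign of~$\kappa_\chi$ by~\eqref{eq:sign}.

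In~$(ii)$, no prime other than~$p$ ramifies in~$\Q(\sqrt d)$.
So~$\chi_d$ equals~$1$ on the norm of every ideal of~$\cO_{D_0}$ of norm prime to~$p$.
Applied to principal ideals, this gives ${\chi_d \in \cX}$, because~$\cO_{D_0}$ is dense in~$\cO$.
Applied to all such ideals, it shows by~\eqref{eq:sign} that~$\kappa_{\chi_d}$ has a constant value~$s_d$ on~$\Lambda_{D_0}$.
Finally, each point~$\C/I$ of~$\Lambda_D$ has an isogeny of degree~$f$ to the point~$\C/\cO_{D_0}I$ of~$\Lambda_{D_0}$, so~\eqref{eq:sign} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~A$'$]
For exceptional~$d$, put ${\kappa_d = s_d\kappa_{\chi_d}}$.
By Lemma~\ref{l:genus} and orthonormality, the left side of~\eqref{eq:main} vanishes for each ${\Phi = \kappa_\chi}$.
It thus suffices to treat~$\Phi$ orthogonal to all the~$\kappa_\chi$, and then ${\int \Phi \dd\nu_D = \int \Phi \dd\nu_\pd = 0}$.
Moreover, ${u \mapsto \int \Phi \circ \pi \dd\mu_u}$ is a function on~$\Zp^\times/\deg(\cO^\times)$ orthogonal to every character.
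So ${\Phi \circ \pi}$ is balanced, and Proposition~\ref{p:hecke} gives ${\sup_{\Lambda_\pd}|T_n\Phi| \ll n^{\frac12+\varepsilon}}$ for~$n$ prime to~$p$.

Let~$U$ be an open subgroup of~$G$ that fixes ${\Phi \circ \pi}$.
The functions~$\Psi$ on~$\Lambda_\pd$ of integral zero for which ${\Psi \circ \pi}$ is $U$-invariant form a finite-dimensional space.
Applying Proposition~\ref{p:cm} to a basis gives ${Z_{D_0}(\Psi) \ll |d|^{\frac{13}{28}+\varepsilon}\sup|\Psi|}$, uniformly on this space.
By~\eqref{eq:mean}, the space contains~$T_n\Phi$ for every~$n$ prime to~$p$.
So Lemma~\ref{l:zhang} yields
\[
Z_D(\Phi) \ll |d|^{\frac{13}{28}+\varepsilon}\sum_{n \mid f}(f/n)^\varepsilon n^{\frac12+\varepsilon} \ll |d|^{\frac{13}{28}+\varepsilon}f^{\frac12+2\varepsilon}.
\]
Dividing by~$Z_D(1)$ and using~\eqref{eq:siegel} gives~\eqref{eq:main}, after renaming~$\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:A} and~\ref{t:B}]
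Section~\ref{s:X} shows that~$\Lambda_\pd$ is compact and is the support of~$\nu_\pd$.
By Lemma~\ref{l:formal}$(i)$, it carries~$\odelta_D$ for every discriminant~$D$ in~$\pd$.
Locally constant functions are uniformly dense in the continuous functions on~$\Lambda_\pd$, and for ${\varepsilon < \frac1{28}}$ the right side of~\eqref{eq:main} tends to zero as ${D \to -\infty}$ in~$\pd$.
This proves Theorem~\ref{t:A}.
For Theorem~\ref{t:B}, put ${\Lambda_\pd^\pm = \kappa_d^{-1}(\pm1)}$.
These sets are compact and have measure~$\frac12$.
If ${\chi_d(f) = \pm1}$, then ${p \nmid f}$ and ${\nu_{dp^{2m}f^2} = 2\nu_\pd|_{\Lambda_\pd^\pm}}$, so~\eqref{eq:main} applies again.
\end{proof}

\section{Equidistribution of partial Hecke orbits}
\label{s:Hecke}

This section derives Theorem~\ref{t:C} from Propositions~\ref{p:lift} and~\ref{p:hecke}.

\begin{proof}[Proof of Theorem~\ref{t:C}]
Apply Proposition~\ref{p:lift} with ${E_0 = E}$, put ${x_0 = (e_0,1)}$, and write ${\coset = p^bu\NE}$ with ${b \ge 0}$ and ${u \in \Zp^\times}$.
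The map~$\pi$ is invariant under a subgroup of~$G$, either~$\cO^\times$ or~$\Zp^\times$, whose image under the degree is~$\NE$.
So ${\pi_*\mu_n = \pi_*\mu_u}$ and ${\pi(X_n) = \pi(X_u)}$ for every~$n$ in~$u\NE$.

A locally constant function~$F$ on~$X$ is the sum of ${x \mapsto \int F \dd\mu_{\deg x}}$ and a balanced locally constant function.
Since~$T_nx_0$ is supported on~$X_n$ and ${\sigma(n) \ge n}$, Proposition~\ref{p:hecke} gives, for~$n$ prime to~$p$,
\[
\frac{T_nF(x_0)}{\sigma(n)} - \int F \dd\mu_n \ll n^{-\frac12+\varepsilon}.
\]
By uniform approximation, ${\odelta_{T_n(E)} \to \pi_*\mu_u}$ as ${n \to \infty}$ in~$u\NE$.
All these measures are carried by the compact set~$\pi(X_u)$, which is the support of the limit.

The $j$-invariants of the terms of~$T_{p^b}(E')$ are the roots of a monic polynomial whose coefficients are polynomials in~$j(E')$, so they vary continuously with~$E'$.
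Hence~$T_{p^b}$ preserves bounded continuous functions, the set ${\cK = \bigcup_{E' \in \pi(X_u)} \supp T_{p^b}(E')}$ is compact, and the probability measure
\[
\mu_\coset^E = \int \odelta_{T_{p^b}(E')} \dd(\pi_*\mu_u)(E')
\]
has support~$\cK$.
Since ${T_{p^bn} = T_{p^b}T_n}$ for~$n$ prime to~$p$, the measures~$\odelta_{T_{p^bn}(E)}$, with~$n$ in~$u\NE$, are carried by~$\cK$ and converge to~$\mu_\coset^E$.
The union of their supports is therefore dense in~$\cK$.
\end{proof}

\end{document}
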